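\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\ee}{\mathbf e}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[$K3$ surfaces with finite group action and analytic torsion]
{$K3$ surfaces with finite group action, equivariant analytic torsion,
and automorphic forms on the moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
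We extend Yoshikawa's torsion invariant of $K3$ surfaces with involution
to every finite non-symplectic group of automorphisms and prove that it is
the norm of an automorphic form. The weight is the orbifold Euler number,
and the multiplicities along the discriminant are the jumps of this number.
For groups of odd prime order we express the invariant by explicit
Borcherds products and theta constants.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Let $X$ be a $K3$ surface and let $G\subset\operatorname{Aut}(X)$ be a finite
group acting on the holomorphic $2$-forms by a non-trivial character $\chi$.
The deformations of $(X,G)$ are parametrized by an arithmetic quotient of
$\Omega\setminus\mathcal D$. Here $\Omega$ is a domain of type IV if
$\chi^2=1$ and a complex ball otherwise, and $\mathcal D$ is the discriminant
locus. Over a general point of a component $H$ of $\mathcal D$, the surface
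acquires rational double points. Its minimal resolution $X_H$ is again a
$K3$ surface with $G$-action.

When $|G|=2$, Yoshikawa \cite{Y04} constructed from equivariant analytic
torsion an invariant $\tau_M$, where $M$ is the invariant lattice. He proved
that it is the Petersson norm of an automorphic form, in \cite{Y04} when the
rank $r(M)$ is at most $17$ and in \cite[Th.\,1.1]{YIII} when $r(M)\geq18$.
The form was then written in terms of Borcherds products and theta constants,
for $r(M)>10$ in \cite{YII} and for all $M$ by Ma--Yoshikawa \cite{MY}.
For $|G|=3$, Kawaguchi and Yoshikawa \cite{KY} have announced a torsion
invariant which gives automorphic forms on balls, some of them reflective.
We have not seen that work, and the automorphy for $|G|=3$ should be credited
to them. In this paper we treat all finite groups.

The orbifold Euler number \cite{DHVW} is the integer
$$
e(X,G):=\frac1{|G|}\sum_{gh=hg}\chi_{\rm top}(X^{g,h}),
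\qquad X^{g,h}:=X^g\cap X^h.
$$
Let $C_i$ represent the $G$-orbits of the ramification curves of $X\to X/G$.
Let $m_i$ be the ramification index, $G_i$ the stabilizer of $C_i$, and
$g_i$ the genus of $B_i:=C_i/G_i$. Using a $G$-invariant Ricci-flat
K\"ahler metric, we set
\begin{equation}\label{eq:def}
\tau_G(X):=\Vol(X)^{2-\frac{e(X,G)}{12}}\,\tau(X/G)^2
\prod_i\{\Vol(C_i)\,\tau(C_i/G_i)\}^{m_i-1},
\end{equation}
where $\tau$ is the analytic torsion on invariant forms. This number does not
depend on the metric (Sect.\,\ref{sect:2}). Our main result is the following.

\begin{theorem}[Theorem \ref{thm:aut}, Proposition \ref{prop:jump}]\label{thm:1}
For every deformation type of $(X,G)$ there are an integer $\nu>0$, a
meromorphic automorphic form $\Psi$ on $\Omega$ of weight $\nu\,e(X,G)$, and
Siegel modular forms $S_g$ of degree $g$ and weight $12\nu$, such that
$$
\tau_G(X)^{-6\nu}=\|\Psi(\varpi(X))\|\prod_i\|S_{g_i}(B_i)\|^{m_i-1}.
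$$
Here $\varpi(X)$ is the period of $X$. The product
$\Phi:=\Psi\prod_iS_{g_i}(B_i)^{m_i-1}$ is holomorphic on $\Omega$, and
$$
\operatorname{div}\Phi=\nu\sum_{H\subset\mathcal D}\mu_H\,H,
\qquad
\mu_H:=e(X_H,G)-e(X,G)\geq0.
$$
If $G$ is cyclic, then all $\mu_H$ are positive, so that $\Phi$ vanishes
exactly on $\mathcal D$.
\end{theorem}

For $|G|=2$ we have $\tau_G=\tau_M$, $e(X,G)=3(r(M)-6)$ and $\mu_H=3$, and we
recover \cite[Th.\,1.1]{YIII}. The last assertion fails for some non-cyclic
groups (Remark \ref{rem:sharp}). Our second result extends the structure
theorem of \cite{MY} to all primes.

\begin{theorem}[Theorem \ref{thm:prime}]\label{thm:2}
Let $|G|=p$ be an odd prime and let $\dim\Omega=n-1>0$. Then
$e:=e(X,G)=24p-(p^2-1)n$, and
$$
\tau_G(X)^{-6}=c\,\|\Psi_\Lambda(\varpi(X))\|^{e/k}\,\|\Theta(C)\|^{12(p-1)/w}.
$$
Here $\Psi_\Lambda$ is an explicit Borcherds product of weight $k$, and
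$\Theta$ is an explicit product of theta constants, of weight $w$, of the
fixed curve $C$ of positive genus. The first factor is absent if $e=0$, and
the second if there is no such curve. The constant $c>0$ depends only on the
deformation type.
\end{theorem}

We do not compute $c$, and we obtain Borcherds products only for prime order.
As in \cite{YIII}, automorphic forms are allowed a unitary character. When the
Baily--Borel boundary contains a divisor, which requires $\dim\Omega\leq2$,
Theorem \ref{thm:1} asserts meromorphy along it but does not give the order.

The overall strategy is that of \cite{Y04,YIII}, and two new points are needed.
First, the anomaly of the torsion of a single $g\in G$ involves the separate
eigenlines at its isolated fixed points. We show that these terms combine into
$c_1(X)$ in \eqref{eq:def}. Related invariants have been defined for
three-dimensional orbifolds \cite{YBV}, for log-Enriques surfaces of index two
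\cite{DY}, and for Calabi--Yau pairs \cite{Zhang,FZ}. Second, the general
singular fiber is no longer nodal. We compute the divergence of $\tau_G$ for
all rational double points at once by a scaling argument. The resulting rule,
that weight plus multiplicity is the weight attached to $X_H$, is familiar
from quasi-pullbacks; for involutions see \cite{MaS}.

In Sect.\,\ref{sect:2} we construct $\tau_G$. In Sect.\,\ref{sect:3} we
describe the moduli space and study the numbers $\mu_H$. The singularity of
$\tau_G$ is determined in Sect.\,\ref{sect:4}. Theorems \ref{thm:1} and
\ref{thm:2} are proved in Sects.\,\ref{sect:5} and \ref{sect:6}.

\section{$K3$ surfaces with finite group action and the invariant $\tau_G$}
\label{sect:2}

Let a finite group $G$ act on a compact K\"ahler manifold $(V,\kappa)$. Let
$\zeta_q$ be the spectral zeta function of $(\bar\partial+\bar\partial^*)^2$
on the $G$-invariant $(0,q)$-forms, and set
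$\log\tau(V/G):=-\sum_q(-1)^qq\,\zeta_q'(0)$. This is the mean over $g\in G$
of the logarithms of the equivariant torsions of \cite{Bismut}. Volumes are
taken with respect to $\kappa/2\pi$, and
$dd^c=\frac{i}{2\pi}\partial\bar\partial$.

We shall need surfaces other than $K3$ surfaces. Let $Z$ be a compact connected
K\"ahler surface with a faithful $G$-action such that
\begin{equation}\label{eq:van}
H^q(Z,\mathcal O_Z)^G=0\qquad(q>0).
\end{equation}
A ramification curve is an irreducible curve $C$ whose pointwise stabilizer
$I_C$ is non-trivial. It is smooth. Since $I_C$ acts faithfully on the normal
bundle, it is cyclic and is central in the stabilizer of $C$. Define
$C_i,G_i,B_i$ and $m_i=|I_{C_i}|$ as in Sect.\,\ref{sect:1}. For an invariant
K\"ahler form $\kappa$, set
$$
T(Z,\kappa):=\{\Vol(Z)\tau(Z/G)\}^2\prod_i\{\Vol(C_i)\tau(C_i/G_i)\}^{m_i-1}.
$$
Let $\ee(\kappa)$ be the current of total mass $e(Z,G)$ given by
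$$
\int\phi\,\ee(\kappa):=\frac1{|G|}\sum_{gh=hg}
\int_{Z^{g,h}}\phi\;c_{\rm top}(TZ^{g,h},\kappa).
$$
In a family we define $\ee$ using relative tangent bundles.

\begin{lemma}\label{lem:todd}
Let $\pi\colon\mathcal Z\to U$ be a smooth family of such surfaces over a
polydisc, with ramification curves $\mathcal C_i$. In degree $(1,1)$,
$$
\frac2{|G|}\sum_{g\in G}\pi_*\Td_g(T\mathcal Z/U)
+\sum_i\frac{m_i-1}{|G_i|}\sum_{g\in G_i}\pi_*\Td_g(T\mathcal C_i/U)
=\frac1{12}\pi_*\{c_1(T\mathcal Z/U)\,\ee\}.
$$
This comes from an identity of invariant polynomials on each component of the
fixed loci, and hence holds also for Bott--Chern classes.
\end{lemma}

\begin{proof}
Multiply by $|G|$, so that the second sum runs over all ramification curves.
We collect the terms which are integrated over a given connected submanifold
$W$ of the fiber. For $W=Z$, both sides give $c_1c_2/12$.

Let $W$ be a ramification curve of index $m$. Let $x$ and $y$ be the Chern
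forms of its tangent and normal bundles. We have
$$
\sum_{\alpha^m=1,\,\alpha\neq1}\frac1{1-\alpha e^{-y}}
=\frac{m}{1-e^{-my}}-\frac1{1-e^{-y}}
=\frac{m-1}2+\frac{m^2-1}{12}\,y+O(y^3).
$$
Hence the left side gives
$$
\frac{(m-1)x^2+(m^2-1)xy}{12}+\frac{m(m-1)x^2}{12}=\frac{m^2-1}{12}\,(x+y)x.
$$
So does the right side, because $W$ is a component of $Z^{g,h}$ for $m^2-1$ pairs.

Let $W$ be a point, let $V$ be the tangent plane, and let $K$ be its curvature,
normalized by $\tr K=c_1$. Put $s(\alpha):=|1-\alpha|^{-2}$. The linear term of
$(1-\alpha^{-1}e^{-x})^{-1}$ is $s(\alpha)x$, and
$(1-\beta)^{-1}+(1-\beta^{-1})^{-1}=1$. So if $V^g=0$, the linear term of
$\Td_g+\Td_{g^{-1}}$ is $\tr(s(g)K)$. The elements $h\neq1$ fixing $W$ with
$V^h\neq0$ are the non-trivial elements of the groups $I_C$ with $C\ni W$. An
element fixing $W$ preserves $C$ if and only if it commutes with such an $h$.
The left side is therefore
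$$
\sum\tr\bigl(s(g)K|_{V^h}\bigr),
$$
summed over the commuting pairs which fix $W$ and satisfy $V^{g,h}=0$.

Fix the group $A=\langle g,h\rangle$. Take a character $\theta$ of $A$ occurring
in $V$, and let $d>1$ be its order. The group $SL_2(\Z)$ acts on the generating
pairs of $A$, and it acts transitively on the generating pairs of $\theta(A)$.
So $(\theta(g),\theta(h))$ is equidistributed among the latter. Let $J(d)$ be
their number. We have $\sum_{d'|d}J(d')=d^2$ and
$\sum_{\alpha^d=1,\alpha\neq1}s(\alpha)=(d^2-1)/12$. By M\"obius inversion, the
sum of $s(\alpha)$ over the primitive $d$-th roots of unity is $J(d)/12$. Thus
the function equal to $s(\theta(g))$ if $\theta(h)=1$, and to $0$ otherwise,
has mean $1/12$ on the generating pairs of $A$. Each pair therefore contributes
$c_1/12$ on average, as on the right side.
\end{proof}

For an invariant smooth volume form $v$ on $Z$, put $c_1(v):=-dd^c\log v$ and
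$$
\T(Z,\kappa,v):=12\log T(Z,\kappa)+\int\log\frac{v}{\kappa^2/2}\;\ee(\kappa).
$$
Let $\tilde\ee(\kappa,\kappa')$ be the Bott--Chern current, formed with the
linear path of metrics, such that $-dd^c\tilde\ee=\ee(\kappa')-\ee(\kappa)$.
It depends locally and smoothly on $\kappa$ and $\kappa'$.

\begin{lemma}\label{lem:anom}
We have
$$
\T(Z,\kappa',v')-\T(Z,\kappa,v)
=\int\log\frac{v'}v\;\ee(\kappa')+\int c_1(v)\,\tilde\ee(\kappa,\kappa').
$$
\end{lemma}

\begin{proof}
Put $u=\log(2v/\kappa^2)$ and $u'=\log(2v/\kappa'^2)$. The $L^2$-metric on
$H^1(C_i,\mathcal O)$ does not depend on $\kappa$. So \eqref{eq:van}, the
anomaly formula \cite[Th.\,2.5]{Bismut} and Lemma \ref{lem:todd} give
$$
12\log\frac{T(Z,\kappa')}{T(Z,\kappa)}
=\int(u-u')\,\ee(\kappa')+\int c_1(Z,\kappa)\,\tilde\ee(\kappa,\kappa').
$$
Substitute $c_1(Z,\kappa)=c_1(v)+dd^cu$ and integrate by parts.
\end{proof}

Now let $(X,G)$ be as in Sect.\,\ref{sect:1}. Then \eqref{eq:van} holds since
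$\chi\neq1$. Take a holomorphic $2$-form $\eta\neq0$ and put
$\|\eta\|^2:=(2\pi)^{-2}\int_X\eta\wedge\bar\eta$.

\begin{definition}
We set $12\log\tau_G(X):=\T(X,\kappa,\eta\wedge\bar\eta/\|\eta\|^2)$.
\end{definition}

By Lemma \ref{lem:anom}, this is independent of $\kappa$. For Ricci-flat
$\kappa$ it reduces to \eqref{eq:def}. In that case the non-equivariant torsion
of $X$ is $1$, so that $\tau_G=\tau_M$ when $|G|=2$.

\begin{proposition}\label{prop:curv}
Consider a smooth projective family of pairs $(X,G)$ over a polydisc. Let
$\eta$ be a nowhere vanishing relative holomorphic $2$-form and let $\Pi_i$ be
the period matrix of $B_i$. Then the following function is pluriharmonic:
$$
12\log\tau_G+e(X,G)\log\|\eta\|^2+12\sum_i(m_i-1)\log\det\operatorname{Im}\Pi_i.
$$
\end{proposition}

\begin{proof}
By the curvature formula for equivariant Quillen metrics \cite{MaX} and
Lemma \ref{lem:todd},
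$$
-12\,dd^c\Bigl\{\log T+\sum_i(m_i-1)\log\det\operatorname{Im}\Pi_i\Bigr\}
=\pi_*(c_1\,\ee).
$$
Since $c_1=dd^c\log(2\eta\wedge\bar\eta/\kappa^2)$ and $\ee$ is closed, the
right side equals $dd^c\pi_*\{\log(2\eta\wedge\bar\eta/\kappa^2)\,\ee\}$.
\end{proof}

\section{The moduli space of $K3$ surfaces with $G$-action}\label{sect:3}

\subsection{The period domain}
Fix a marking $H^2(X,\Z)\cong L$ and let $\rho\colon G\to O(L)$ be the action.
Put $M:=L^G$ and $\Lambda:=M^\perp$. Then $M$ is Lorentzian and $X$ is
projective. Let $L_\chi\subset\Lambda\otimes\C$ be the $\chi$-eigenspace, which
contains the period $\varpi(X)$. Let $\Omega$ be the component of
$$
\{[\eta]\in\mathbf P(L_\chi);\ \langle\eta,\eta\rangle=0,\
\langle\eta,\bar\eta\rangle>0\}
$$
containing $\varpi(X)$. We assume $\dim\Omega>0$, as otherwise there is nothing
to prove. A $K3$ surface with $G$-action is \emph{of type $\rho$} if it has a
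marking in which the action is $\rho$ and the period lies in $\Omega$.

Let $\Gamma\subset O(L)$ be the group of isometries commuting with $\rho(G)$ and
preserving $\Omega$. It acts on $\Omega$ through an arithmetic group. Let $\M^*$
be the Baily--Borel compactification of $\M:=\Omega/\Gamma$. A root is a vector
of norm $-2$. The discriminant locus $\mathcal D$ is the locally finite union of
the divisors $\Omega\cap d^\perp$, where $d$ runs over the roots of $\Lambda$.
Put $\M^o:=(\Omega\setminus\mathcal D)/\Gamma$.

A surface of type $\rho$ has an invariant ample class, so its period is not in
$\mathcal D$. Conversely, if $[\eta]\in\Omega\setminus\mathcal D$, a general
positive $h\in M$ is orthogonal to no root of $\eta^\perp$. The surjectivity of
the period map and the Torelli theorem \cite{Huy} then give a surface of type
$\rho$ with period $[\eta]$, together with a projective family over a
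neighborhood of $[\eta]$. The surface is unique up to $G$-isomorphism. Indeed,
the element of the Weyl group carrying one $G$-invariant chamber to another is
unique, and so commutes with $G$. Hence $\tau_G$ is a function on $\M^o$, and
$e:=e(X,G)$ is constant.

\subsection{One-parameter families}

\begin{lemma}\label{lem:fam}
Let $C\subset\M^*$ be an irreducible curve meeting $\M^o$.
\begin{itemize}
\item[(1)] There are a smooth projective curve $S$, a surjection
$\varphi\colon S\to C$ and a projective family $\pi\colon\mathcal X\to S$ with
fiberwise $G$-action, whose general fiber $X_s$ is of type $\rho$ with period
$\varphi(s)$.
\item[(2)] Suppose that $\varphi(0)$ is the image of $[\eta_0]\in\Omega$. After a
finite base change and a change of model, $\varphi$ lifts near $0$ to a map into
$\Omega$ with value $[\eta_0]$, the fiber $X_0$ has only rational double points,
and its vanishing cycles form the root system $R$ of $\Lambda\cap\eta_0^\perp$.
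\end{itemize}
\end{lemma}

\begin{proof}
(1) We argue as in \cite[Th.\,3.1]{YIII}. Embed the local family at a point of
$C\cap\M^o$ equivariantly in a projective space. Let $V$ be an irreducible
component of the $G$-fixed locus of the Hilbert scheme which contains this
family. The smooth members of $V$ form a connected family, so they are of type
$\rho$. Their period map is algebraic \cite{Borel}, and its image contains an
open subset of $C$. Hence some curve in $V$ dominates $C$. Let $S$ be its
normalization.

(2) After a base change, $\varphi$ lifts, the local monodromy is trivial, and
all classes in $M$ come from line bundles on the generic fiber. Choose an ample
$h\in M$ so general that every root orthogonal to $h$ and $\eta_0$ lies in
$\Lambda$. The moduli stack of polarized $K3$ surfaces with rational double
points is separated, and its coarse space is the quotient of the period domain
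\cite{Huy}. So after another base change the family polarized by $h$ extends
over $0$, and so do its automorphisms. The root system of $X_0$ is that of
$L\cap h^\perp\cap\eta_0^\perp$, which is $R$.
\end{proof}

When $[\eta_0]$ is a general point of a component $H$ of $\mathcal D$, we write
$X_H$ for the minimal resolution of $X_0$, and we put $\mu_H:=e(X_H,G)-e$. It will
follow from Theorem \ref{thm:aut} that $\mu_H$ depends only on $H$. Every root
in $R$ cuts out $H$, so the projections of these roots to $L_\chi$ are non-zero
and proportional. Hence
\begin{equation}\label{eq:rankone}
\dim(R\otimes\C)_\chi=1,
\end{equation}
and $G$ permutes the irreducible components of $R$ transitively.

\subsection{The jump of the orbifold Euler number}

\begin{proposition}\label{prop:jump}
We have $\mu_H\geq0$. If $G$ is cyclic, then $\mu_H>0$. If $|G|=p$ is prime,
then $R$ is of type $A_{p-1}$ and $\mu_H=p^2-1$.
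\end{proposition}

\begin{proof}
Let $\sigma$ be an automorphism of finite order of a rational vector space.
Write its characteristic polynomial as $\prod_k(x^k-1)^{b_k}$ with $b_k\in\Z$,
and put $b(\sigma):=\sum_kb_k/k$. If $G=\langle\sigma\rangle$, then
\begin{equation}\label{eq:frame}
e(X,G)=|G|\;b(\sigma|_{H^*(X,\Q)}).
\end{equation}
Indeed, by the Lefschetz formula both sides are additive functions of the
representation $H^*(X,\Q)$. Both take the value $|G|/k$ on the transitive
permutation representation of degree $k$.

Let $R'$ be a simply laced root system, let $\sigma_0$ be an automorphism
preserving a base, and let $\sigma=w\sigma_0$ with $w\in W(R')$. We claim that
\begin{equation}\label{eq:ineq}
b(\sigma)\leq b(\sigma_0),
\end{equation}
with strict inequality if $R'\neq\emptyset$ and $\sigma$ fixes no non-zero vector.

We prove the strict case first. The maps $\sigma$ and $\sigma_0$ permute the
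components of $R'$ in the same way. Replacing an orbit of $k$ components by one
of them, and both maps by their $k$-th powers, multiplies $b$ by $k$. So we may
assume that $R'$ is irreducible, of rank $r$. The cycles of $\sigma_0$ on the
base have lengths at most $3$, so $b(\sigma_0)\geq r/4$; here a cycle of length
$3$ occurs only for $D_4$, where $b(\sigma_0)=4/3$. The $d$-th cyclotomic
polynomial, $d>1$, contributes $d^{-1}\prod_{p|d}(1-p)$ to $b(\sigma)$. This is
negative for $d<6$, and is at most one sixth of its degree for $d\geq6$. Hence
$b(\sigma)\leq r/6<b(\sigma_0)$.

In general, take a general fixed vector $v$ of $\sigma$. After conjugating
$\sigma$ by $W(R')$ we may assume that $v$ is dominant. Then
$\sigma_0v=w^{-1}v$ is dominant too, and so equals $v$. Hence $w\in W(R'')$,
where $R'':=R'\cap v^\perp$ is generated by a $\sigma_0$-stable part of the base.
The maps $\sigma$ and $\sigma_0$ agree on $R''^\perp$, and $\sigma$ fixes no
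non-zero vector in the span of $R''$. This proves \eqref{eq:ineq}.

In a family of $K3$ surfaces with rational double points, a simultaneous
resolution identifies the cohomologies of the resolved fibers. The actions of
an automorphism on the general and on the special resolved fiber differ by an
element of the Weyl group of the special fiber \cite{BR}. The second action
preserves the base formed by the exceptional curves. As $R\subset\Lambda$, the
assertion for cyclic $G$ follows from \eqref{eq:frame} and the strict case of
\eqref{eq:ineq}.

For general $G$, apply this to the family $\mathcal X/\ker\chi$ and the cyclic
group $G':=G/\ker\chi$. Let $X'_t$ and $X'_0$ be the minimal resolutions of its
general and special fibers. They are $K3$ surfaces, and \eqref{eq:ineq} gives
$e(X'_t,G')\leq e(X'_0,G')$. By Batyrev \cite{Bat}, the orbifold Euler number
is the stringy Euler number of the quotient pair, and the latter is a crepant
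birational invariant. Hence $e(X'_t,G')=e$ and $e(X'_0,G')=e(X_H,G)$.

Finally let $|G|=p$. By \eqref{eq:rankone}, $R$ has rank $p-1$. So $R$ is
irreducible, $\sigma_0=1$ on $R$, and $W(R)$ has an element of order $p$. This
forces $R=A_{p-1}$, and $\mu_H=p\{(p-1)-(p^{-1}-1)\}=p^2-1$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $X$ be the $(\Z/2)^2$-cover of $\mathbf P^2$ branched along a conic and a
quartic, and let $H$ correspond to a simple tangency of the two curves. The
Milnor fiber is $\{x^2+y^2+w^2=1\}$, and $G$ changes the signs of $x$ and $y$.
Its orbifold Euler number is $(2+3\cdot2+6\cdot2)/4=5$. That of the resolved
node is $(2+9\cdot2)/4=5$. Hence $\mu_H=0$.
\end{remark}

\section{The singularity of $\tau_G$}\label{sect:4}

We write $f\approx f'$ if $f-f'=O(\log(-\log|t|))$ as $t\to0$. Our analytic
input is the following theorem of Yoshikawa. It is obtained from
\cite[Th.\,0.1]{Y26} by taking trivial coefficients, averaging over $G$ and
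using Serre duality.

\begin{theorem}\label{thm:Y}
Let $G$ act on a connected projective manifold $\mathcal Y$ of dimension $n+1$
with an invariant K\"ahler form. Let $\pi\colon\mathcal Y\to S$ be a
$G$-invariant surjection onto a smooth curve, with connected fibers. Let $t$ be
a coordinate at $0\in S$. Let $\pi'\colon\mathcal Y'\to S'$ be a semistable
reduction at $0$, obtained by a base change $\mu$ of degree $d$. Then
$$
(-1)^{n+1}\log\tau(Y_t/G)\approx
\Bigl\{\frac1{|G|}\sum_{g\in G}\alpha(g)-\sum_q(-1)^q\delta^q\Bigr\}\log|t|^2,
$$
where $d\cdot\delta^q=\dim(\mu^*R^q\pi_*K_{\mathcal Y/S}/R^q\pi'_*K_{\mathcal Y'/S'})^G$ and
$$
\alpha(g)=\int_{E\cap\widetilde{\mathcal Y}^g_{\rm hor}}
\frac{\Td(\mathcal H^\vee)^{-1}-1}{c_1(\mathcal H^\vee)}\,\omega_g
-\int_{\mathcal Y^g_{\rm ver}\cap Y_0}\omega_g,
\qquad
\omega_g:=\Td_g(T\mathcal Y)\operatorname{ch}_g(K_{\mathcal Y}).
$$
Here $\widetilde{\mathcal Y}$ is an equivariant resolution of the Gauss map of
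$\pi$, $\mathcal H$ is the tautological quotient line bundle of $T\mathcal Y$ on it,
and $E$ is the preimage of the set $\Sigma$ of critical points of $\pi$ in $Y_0$.
The subscripts denote the horizontal and the vertical components.
\end{theorem}

Since $\mathcal Y^g_{\rm ver}\cap Y_0\subset\Sigma$, the number $\alpha(g)$
depends only on the germ of $(\mathcal Y,\pi,g)$ along $\Sigma$. The Galois group
of $\Q$ permutes the $\alpha(g)$, so their sum is rational.

\begin{proposition}\label{prop:local}
In Theorem \ref{thm:Y}, let $n=2$, let $G$ act faithfully, and assume
\eqref{eq:van} for the general fiber. Assume that every surface $\mathcal C$
swept out by ramification curves has connected fibers. Then
$\log T(Y_t,\kappa)\approx a\log|t|^2$, where $a\in\Q$ depends only on the germ
$U$ of $(\mathcal Y,\pi)$ along $\Sigma$ with its $G$-action. If
$U=G\times_{G'}U'$, then $(U,G)$ and $(U',G')$ give the same number.
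\end{proposition}

\begin{proof}
The volumes are constant. We apply Theorem \ref{thm:Y} to $\mathcal Y$ and to
the smooth surfaces $\mathcal C$. As $d\pi$ is invariant, the critical points of
$\pi|_{\mathcal C}$ over $0$ lie in $\Sigma$. So the terms $\alpha(g)$ have the
required properties, and it remains to treat the $\delta^q$.

All the direct images which occur are locally free. The top ones are
trivialized by the trace map, so they contribute nothing. For $\mathcal Y$ the
others have no invariants, by \eqref{eq:van}. For $\mathcal C$, let
$\beta\colon\mathcal C'\to\mathcal C'':=\mathcal C\times_SS'$ be the map from
the semistable model, and put
$\mathcal Q:=\omega_{\mathcal C''/S'}/\beta_*K_{\mathcal C'/S'}$. This sheaf is
supported over $\Sigma$ and does not depend on the resolution $\beta$. Since
$R^1\beta_*K_{\mathcal C'}=0$ and $R^1\pi'_*K_{\mathcal C'/S'}$ is torsion free,
the long exact sequence gives $d\cdot\delta^0=\dim H^0(\mathcal Q)^{G_{\mathcal C}}$,
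where $G_{\mathcal C}$ is the stabilizer. Any sufficiently divisible $d$ may be
used. The sum of the $d\cdot\delta^0$ over the orbits of a given ramification
index is thus the dimension of the $G$-invariant sections of a sheaf determined
by $U$.
\end{proof}

\begin{theorem}\label{thm:log}
For a family as in Lemma \ref{lem:fam} {\rm(1)} and any point $0\in S$, we have
$\log\tau_G(X_t)\approx a\log|t|^2$ with $a\in\Q$.
\end{theorem}

\begin{proof}
After a base change and an equivariant resolution \cite{BM}, Proposition
\ref{prop:local} applies to $\log T$. For the remaining terms we follow
\cite[Th.\,4.2]{YIII}. Let $\Xi$ generate $\pi_*K_{\mathcal X}$ near $0$ and let
$\eta_t$ be its residue on $X_t$. Then $\log\|\eta_t\|^2$ has the required form
by \cite[Th.\,0.4]{Y26}, and $\eta_t\wedge\bar\eta_t/\kappa^2$ is a constant
multiple of $|\Xi|^2/|d\pi|^2$.

Let $W$ be a horizontal component of $\mathcal X^{g,h}$. Take a smooth projective
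modification of $W$ which resolves the Gauss map of $\pi|_W$ and makes the ideal
of $d\pi$ invertible. On it the relative Euler form extends to a smooth closed
form with integral class. Moreover $|\Xi|^2/|d\pi|^2$ becomes the squared norm of
a meromorphic section of a Hermitian line bundle, with divisor $D$ lying over
$0$. By \cite[Lemma 4.4]{Y07}, the contribution of $W$ to the integral in $\T$ is
$(\int_Dc_{\rm top})\log|t|^2+O(1)$, up to a multiple of $\log\|\eta_t\|^2$.
\end{proof}

The same modifications show that the total variation of $\ee(\kappa|_{X_t})$ is
bounded as $t\to0$.

\begin{theorem}\label{thm:mult}
In Lemma \ref{lem:fam} {\rm(2)}, let $[\eta_0]$ be a general point of $H$. Let
$z(t)$ be the value of a local equation of $H\subset\Omega$ at the period of
$X_t$. Then
$$
12\log\tau_G(X_t)\approx-\mu_H\log|z(t)|^2.
$$
\end{theorem}

\begin{proof}
\emph{Step 1: the local model.}
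The singular points of $X_0$ form one orbit. Let $x$ be one of them, with
stabilizer $G_x$ and root system $R_x$. By \eqref{eq:rankone} and Frobenius
reciprocity, the $\chi$-eigenspace $\ell$ of $G_x$ in $R_x\otimes\C$ is a line.

The germ $(X_0,x)$ is a quotient of $(\C^2,0)$, and the lifts of $G_x$ can be
linearized. So $G_x$ commutes with the $\C^*$-action induced by the scalars.
The semiuniversal deformation can be written as $\{F(y;s)=0\}$, with $y\in\C^3$
and $s\in{\rm Def}$, where $G_x\times\C^*$ acts linearly and $\C^*$ has positive
weights. The germ $(\mathcal X,x)$ is $G_x$-equivariantly induced from it by a
map $t\mapsto s(t)\in{\rm Def}^{G_x}$ \cite{Rim}. The residue form
$\eta_s=\operatorname{Res}(dy/F)$ has weight $2$. Its cohomology class defines
an isomorphism ${\rm Def}\cong(R_x\otimes\C)/W(R_x)$ \cite{Loo}.

Let $\eta$ generate the relative dualizing sheaf of $\mathcal X$ near $X_0$.
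Near $x$ it is a unit times the residue form. So $G_x$ acts on $\eta_{s(t)}$ by
$\chi$, and $[\eta_{s(t)}]\in\ell$. Hence the points $s(t)$, $t\neq0$, lie in a
single orbit $\C^*\cdot s_1$. After a base change we may assume that
$s(t)=u\cdot s_1$ with $u=t^N$. Rescaling a vanishing cycle by $u$ shows that
the period of $\eta$ on it is $u^2(c+o(1))$. Here $c\neq0$, because the fiber over
$s_1$ is smooth. Thus
\begin{equation}\label{eq:zu}
\log|z(t)|^2=\log|u|^4+O(1).
\end{equation}

\emph{Step 2: scaling.}
Take the closures of the surfaces $\{F(y;u\cdot s_1)=0\}$, $u\in\C$, in the
weighted projective space in which a new coordinate $y_0$ has weight $1$. They
are given by $F(y;(uy_0)\cdot s_1)=0$. Near $y_0=0$ this family is locally the
quotient of a smooth family by a finite cyclic group acting fiberwise, so it is
locally trivial. We apply the canonical resolution \cite{BM} there. We obtain a
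projective family $\mathcal Z\to\C$ with an action of $G_x\times\C^*$, which is
smooth except at the origin $o\in Z_0$. The surface $Z_0$ is rational and $o$ is
a rational singularity. By semicontinuity and the $\C^*$-action,
\eqref{eq:van} holds for all $Z_u$. It also holds for the minimal resolution
$\widetilde Z_0$.

Choose a $G_x$-invariant K\"ahler form $\kappa$ on $\mathcal Z$. Choose a smooth
invariant relative volume form $v$ on $\mathcal Z\setminus\{o\}$ which equals
$\eta_s\wedge\bar\eta_s$ near $o$. Put $f(u):=\T(Z_u,\kappa,v)$, formed with the
group $G_x$. Let $\phi\colon Z_u\to Z_{u/2}$ be the action of $\frac12\in\C^*$.
Then $f(u/2)=\T(Z_u,\phi^*\kappa,\phi^*v)$, so Lemma \ref{lem:anom} gives
$$
f(u/2)-f(u)=-e(Z_u,G_x)\log16+I(u),
$$
$$
I(u):=\int_{Z_u}\log\frac{16\,\phi^*v}{v}\;\ee(\phi^*\kappa)
+\int_{Z_u}c_1(v)\,\tilde\ee(\kappa,\phi^*\kappa).
$$
Both integrands vanish in a fixed neighborhood of $o$. Hence $I$ extends
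smoothly to $u=0$.

Now $v$ is a smooth volume form on $\widetilde Z_0$, since the resolution is
crepant. Choose an invariant K\"ahler form on $\widetilde Z_0$ which equals
$\kappa$ outside a sufficiently small neighborhood of the exceptional set. As
$\phi$ is an automorphism of $\widetilde Z_0$, the same computation gives
$0=-e(\widetilde Z_0,G_x)\log16+I(0)$.

The families $\mathcal X$ and $\mathcal Z$ are equivariantly trivial, as smooth
fibrations, outside the Milnor balls. The orbifold Euler number is additive and
is preserved by induction from $G_x$ to $G$. Therefore
$e(\widetilde Z_0,G_x)-e(Z_u,G_x)=\mu_H$, and
$f(u/2)-f(u)=\mu_H\log16+O(|u|)$. Summing over $u,u/2,u/4,\dots$, we get
\begin{equation}\label{eq:model}
f(u)=-\mu_H\log|u|^4+O(1).
\end{equation}

\emph{Step 3: comparison.}
Pull $\mathcal Z$ back by $u=t^N$ and complete it equivariantly over
$\mathbf P^1$. Its germ at $o$ is isomorphic to $(\mathcal X,x)$, which is at worst
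an isolated singularity. We may assume, after a base change, that both families
satisfy the connectedness hypothesis of Proposition \ref{prop:local}. Resolve
both total spaces canonically.

Choose invariant K\"ahler forms on the two resolutions which agree near the
preimages of $x$ and $o$. To do so, first glue potentials so that both forms
equal $\epsilon\,dd^c|y|^2$ near these points, and then add the same small
multiple of a curvature form of a relatively ample exceptional divisor. By Lemma
\ref{lem:anom}, the new choice changes $f$ by $O(1)$, because $c_1(v)=0$ near $o$.

Proposition \ref{prop:local} gives $\log T(X_t)\approx\log T(Z_u)$. The integrals
in the definition of $\T$ differ by $O(1)$. Indeed, both are bounded away from
the singular points. Near these points the measures $\ee$ correspond and have
bounded total variation, while $\log(\eta\wedge\bar\eta/(\|\eta\|^2v))$ is
bounded. Thus $12\log\tau_G(X_t)\approx f(t^N)$, and we conclude by
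\eqref{eq:zu} and \eqref{eq:model}.
\end{proof}

\section{The automorphic property of $\tau_G$}\label{sect:5}

\subsection{Automorphic forms on the moduli space}
We use the following version of \cite[Def.\,5.1]{YIII}.

\begin{definition}
A meromorphic automorphic form of weight $k$ is a meromorphic function $\Psi$ on
the cone over $\Omega$, homogeneous of degree $-k$, on which $\Gamma$ acts by a
unitary character. Its Petersson norm is given by
$\|\Psi\|^2:=|\Psi(\eta)|^2\langle\eta,\bar\eta\rangle^k$. We also require
meromorphy at the boundary: if $F\neq0$ is a quotient of ordinary modular forms
for $\Gamma$ and has weight $k$, then near a general point of each divisor in
$\M^*\setminus\M$ the ratio $\|\Psi\|/\|F\|$ is the absolute value of a
meromorphic function.
\end{definition}

For a Siegel modular form $S$ of weight $w$ and a curve $B$ with period matrix
$\Pi$, put $\|S(B)\|^2:=|S(\Pi)|^2(\det\operatorname{Im}\Pi)^w$. In genus $0$
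this is $1$. The order along $H$ of a product of factors $S(B_i)$ refers to the
canonical extension of the Hodge bundles. By \cite{Schmid}, it is the rational
number $a$ such that the logarithm of the squared norm is $\approx a\log|z|^2$
on curves through a general point of $H$.

\subsection{The automorphic property}

\begin{theorem}\label{thm:aut}
Let $S_g$ be Siegel modular forms of a common weight $12l$, with $l$ sufficiently
divisible, such that $P:=\prod_i\|S_{g_i}(B_i)\|^{m_i-1}$ is not identically zero
on $\M^o$. Then there are a multiple $\nu=Nl$ of $l$ and a meromorphic
automorphic form $\Psi$ of weight $\nu e$ such that $\tau_G^{-6\nu}=\|\Psi\|P^N$.
The divisor of $\Psi\prod_iS_{g_i}(B_i)^{N(m_i-1)}$ on $\Omega$ is
$\nu\sum_H\mu_HH$.
\end{theorem}

Such $S_g$ exist, since they need only be non-zero at the finitely many $B_i$ of
one surface. Theorem \ref{thm:1} follows from this theorem and Proposition
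\ref{prop:jump}.

\begin{proof}
Let $F\neq0$ be a quotient of modular forms for $\Gamma$, of weight $le$. By
Proposition \ref{prop:curv},
$$
\xi:=-12l\log\tau_G-\log P^2-\log\|F\|^2
$$
is pluriharmonic on a smooth Zariski open subset $\M'\subset\M^o$. On every
branch of an algebraic curve in $\M^*$ which meets $\M'$, we have
$\xi\approx a\log|t|^2$ with $a\in\Q$. This holds for the first term by Theorem
\ref{thm:log}, and for the other two by \cite{Schmid}.

Let $D$ be one of the finitely many prime divisors in $\M^*\setminus\M'$. Near a
general point of $D$, choose rational functions $y_1,y_2,\dots$ as coordinates,
with $D=\{y_1=0\}$. Then $\xi=a_D\log|y_1|^2+\operatorname{Re}\psi$, with $\psi$
holomorphic off $D$. The discs on which $y_2,y_3,\dots$ are constant lie on
algebraic curves, so $\operatorname{Re}\psi$ has logarithmic growth on each of
them. Hence the Laurent series of $\psi$ in $y_1$ has no negative terms, and
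$a_D\in\Q$.

Let $N$ be a common denominator of the $a_D$. Since $\Omega$ is contractible and
Stein, and since pluriharmonic functions extend across analytic sets of
codimension two, the pullback of $N\xi$ is $\log|f|^2$ for a meromorphic function
$f$ on $\Omega$. As $|f|$ is invariant, $\Gamma$ acts on $f$ by a unitary
character. Then $\Psi:=fF^N$ is a meromorphic automorphic form with the required
norm. The divisor in the statement is supported on $\mathcal D$, because
$\log\tau_G$ is smooth elsewhere. Its coefficient along $H$ is $\nu\mu_H$ by
Theorem \ref{thm:mult}.
\end{proof}

The next lemma shows that the weights and the divisor determine $\tau_G$ up to a
constant, unless $\M^*\setminus\M$ contains a divisor.

\begin{lemma}\label{lem:const}
A $\Gamma$-invariant function on $\Omega$ is constant in each of the following cases:
\begin{itemize}
\item[(1)] it is plurisubharmonic, and $\M^*\setminus\M$ contains no divisor;
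\item[(2)] $\M$ is a curve with one cusp, and the function is harmonic with
logarithmic growth at the cusp.
\end{itemize}
\end{lemma}

\begin{proof}
In (1) the function extends to the normal compact space $\M^*$ by the theorem of
Grauert--Remmert. In (2) its logarithmic term at the cusp vanishes by the
residue theorem. In both cases we conclude by the maximum principle.
\end{proof}

\section{The case $|G|=p$}\label{sect:6}

Throughout this section, $G=\langle\sigma\rangle$ has odd prime order $p$.

\subsection{Preliminaries}
We use the classification in \cite{AS,AST}. The lattice $\Lambda$ has rank
$(p-1)n$, where $n=\dim\Omega+1\geq2$. We have $\Lambda^\vee/\Lambda\cong(\Z/p)^a$,
with trivial $\sigma$-action. The fixed curves have total genus $g=(n-a)/2$,
and at most one of them, $C$, has positive genus. The prime $p$ is $3,5,7$ or
$11$, and we put $n_0:=8,4,3,2$ respectively. If $n\leq n_0$, then $g\leq3$ for
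$p=3$ and $g\leq1$ for $p\geq5$. The remaining types are
\begin{equation}\label{eq:exc}
(p,n,a)=(5,5,1),\ (3,9,1),\ (3,10,0),\ (3,9,3),\ (3,10,2).
\end{equation}
For the last two types the general $C$ is a general curve of genus $3$ and $4$
respectively. For all other types every $C$ is elliptic or hyperelliptic.
By \eqref{eq:frame}, $e=24p-(p^2-1)n$.

Let $\Theta(C)$ be the product of the eighth powers of those even theta
constants which do not vanish on the general $C$. It is the value at $C$ of an
elementary symmetric function of all the eighth powers, and hence of a Siegel
modular form. Its weight $w$ is $144$ and $544$ for the last two types in
\eqref{eq:exc}. Otherwise $w=4\binom{2g+1}g$, and $\Theta$ is non-zero on smooth
(hyper)elliptic curves, by Thomae's formula \cite{Mum}. If $g=0$, we omit $\Theta$.

For a component $H$ of $\mathcal D$, we now write $R\cong A_{p-1}$ for the root
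lattice. The lattice $\Lambda^\vee\cap(R\otimes\Q)$ is $R^\vee$ or $R$. In the first
case $R$ is an orthogonal summand of $\Lambda$, and we call $H$ \emph{split}.

\begin{lemma}\label{lem:curve}
If $H$ is split and $g>0$, the stable limit of $C$ at a general point of $H$ is
smooth and is a fixed curve of $X_H$. If $H$ is not split, $C$ acquires one
non-separating node, whose smoothing parameter has the order of $z^p$.
\end{lemma}

\begin{proof}
Since $\sigma$ acts on $R$ as a $p$-cycle, the model in Step 1 of the proof of
Theorem \ref{thm:mult} is $y_1y_2=y_3^p-u^{2p}$, and $\sigma$ acts by
$\operatorname{diag}(\alpha,\alpha^{-1},\beta)$ with $\beta\neq1$. If
$\alpha\neq1$, the fixed curves avoid the singular point. If $\alpha=1$, they
acquire one node, with parameter $u^{2p}$; now use \eqref{eq:zu}.

The lattice $\Lambda$ of $X_H$ is $\Lambda\cap R^\perp$. Its invariants are
$(n-1,a-1)$ if $H$ is split and $(n-1,a+1)$ otherwise. So the total genus drops
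if and only if $H$ is not split, and this is the case of a non-separating node.
At a separating node one of the two sides is rational, because $X_H$ has at most
one fixed curve of positive genus.
\end{proof}

\subsection{The Borcherds products}
In this subsection $\tau$ lies in the upper half-plane, $q=e^{2\pi i\tau}$, and
$\eta$ is the Dedekind function. Let $E_2,E_4$ be the normalized Eisenstein
series and put $E(\tau):=(pE_2(p\tau)-E_2(\tau))/(p-1)$. Let $\vartheta$ be the
theta series of the positive definite lattice $A_{p-1}$. Set
\begin{align*}
\phi_3&:=\eta(\tau)^{-6}\eta(3\tau)^{-6},\qquad
\phi_5:=E(\tau)\eta(\tau)^{-14}\eta(5\tau)^{-2},\\
\phi_7&:=E(\tau)\eta(\tau)^{-17}\eta(7\tau)^{-1},\\
\phi_{11}&:=\frac{11^4E_4(11\tau)+49E_4(\tau)-6050E(\tau)^2}{8640\,\eta(\tau)^{24}}.
\end{align*}
Put $\phi:=\phi_p\vartheta^{n_0-n}$ if $n\leq n_0$, and
$\phi:=\vartheta\,\eta(\tau)^{-15}\eta(3\tau)^{-3}$ if $n=10$. In the other
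cases $e=0$, and no Borcherds product is needed.

The form $\phi=q^{-1}+c_0+\cdots$ has weight $k_0=2-(p-1)n/2$ and character
$(\frac\cdot p)^a$ on $\Gamma_0(p)$. As in \cite{B00,YII}, we induce it to the
Weil representation of $\Lambda$. Summing over the coset representatives $1$ and
$ST^j$, $0\leq j<p$, gives
\begin{equation}\label{eq:F}
F_\Lambda=\phi\,\mathfrak e_0+p^g\sum_{\gamma\in\Lambda^\vee/\Lambda}\;
\sum_{j/p\,\equiv\,\gamma^2/2\bmod 1}\psi_j\,q^{j/p}\,\mathfrak e_\gamma,
\end{equation}
where $\sum_j\psi_jq^{j/p}:=p^{1-n/2}(\tau/i)^{-k_0}\phi(-1/\tau)$. Let
$c_\gamma(\cdot)$ be the Fourier coefficients of $F_\Lambda$. By
\cite[Th.\,13.3]{B98}, the Borcherds product of $F_\Lambda$ has weight
$k=(c_0+p^g\psi_0)/2$ and divisor
$\sum_{\lambda\in\Lambda^\vee/\pm1}c_\lambda(\lambda^2/2)\lambda^\perp$. (We
clear denominators and take a root of the norm if necessary.) No
$\lambda^\perp$ contains $\Omega$. Let $\Psi_\Lambda$ be the restriction of this
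product to $\Omega$. Its norm is $\Gamma$-invariant.

\begin{lemma}\label{lem:B}
Let $n\leq n_0$ and put $N:=p(p-1)/2$. Then $k=(p^g+1)Ne/(p^2-1)$. The divisor of
$\Psi_\Lambda$ is supported on $\mathcal D$. Its multiplicity is $(p^g+1)N$ along
the split components and $N$ along the others.
\end{lemma}

\begin{proof}
First let $n=n_0$. Using $E(-1/\tau)=p^{-1}(\tau/i)^2E(\tau/p)$, we find that
$\sum_j\psi_jq^{j/p}$ equals, for $p=3,5,7,11$ respectively,
\begin{gather*}
\eta(\tau)^{-6}\eta(\tfrac\tau3)^{-6},\qquad
\tfrac15E(\tfrac\tau5)\eta(\tau)^{-14}\eta(\tfrac\tau5)^{-2},\qquad
\tfrac17E(\tfrac\tau7)\eta(\tau)^{-17}\eta(\tfrac\tau7)^{-1},\\
\{E_4(\tfrac\tau{11})+49E_4(\tau)-50E(\tfrac\tau{11})^2\}/\{8640\,\eta(\tau)^{24}\}.
\end{gather*}
Expanding, we get $\psi_j=0$ for $j\leq1-p$, and the following values:
$$
\begin{array}{c|c|l}
p&c_0=\psi_0&\text{further coefficients}\\ \hline
3&6&\psi_{-1}=1\\
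5&20&\psi_{-2}=8/5,\quad\psi_{-3}=1/5\\
7&21&\psi_{-3}=18/7,\quad\psi_{-5}=1/7\\
11&22&\psi_{-5}=13/3,\quad\psi_{-9}=2/15
\end{array}
$$
The $i$-th coset of $A_{p-1}$ in its dual has $\binom pi$ minimal vectors, of
norm $i(p-i)/p$. The table gives
\begin{equation}\label{eq:beta}
\sum_{i=1}^{(p-1)/2}\binom pi\psi_{-i(p-i)/2}=N,\qquad
c_0=\psi_0=\frac{2Ne}{p^2-1}.
\end{equation}
Lowering $n$ by one multiplies $\phi$ by $\vartheta$, and multiplies
$\sum\psi_jq^{j/p}$ by the theta series of $A_{p-1}^\vee$. This does not change
the $\psi_j$ with $j\leq(1-p)/2$. It adds $2N$ to $c_0$ and to $\psi_0$, and it
adds $p^2-1$ to $e$. So \eqref{eq:beta} holds for all $n\leq n_0$, which gives $k$.

Suppose that $\lambda\in\Lambda^\vee\setminus\{0\}$ is orthogonal to a point of
$\Omega$ and that $|\lambda^2|<2(p-1)/p$. The vectors $(1-\sigma^j)\lambda$,
$0<j<p$, lie in $\Lambda$ and have negative norms. The sum of these norms is
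$2p\lambda^2>-4(p-1)$. So one of the vectors is a root, and
\begin{equation}\label{eq:short}
\lambda^\perp\cap\Omega\subset\mathcal D.
\end{equation}
By \eqref{eq:F}, the divisor is therefore supported on $\mathcal D$. The vectors
cutting out $H$ are those of $\Lambda^\vee\cap(R\otimes\Q)$. The roots contribute
$N$. If $H$ is split, the shorter vectors of $R^\vee$ contribute $p^gN$, by
\eqref{eq:beta}.
\end{proof}

For $n=10$ we find $c_0=21$ and
$\sum\psi_jq^{j/3}=\frac1{27}q^{-2/3}+\frac13q^{-1/3}+1+\cdots$. If $a=0$, then
$k=132$ and the divisor is $3\mathcal D$; this is the form used by Allcock
\cite{All}. If $a=2$, then $k=51$. By \eqref{eq:short}, the divisor is then
supported on $\mathcal D$ and on the hyperplanes $\lambda^\perp$ with
$\lambda\in\Lambda^\vee$ and $\lambda^2=-4/3$ (cf.\ \cite{CJL}).

\subsection{The formula for $\tau_G$}

\begin{theorem}\label{thm:prime}
With $\Psi_\Lambda$ and $\Theta$ as above, the function
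$$
\xi:=-12\log\tau_G-\frac{12(p-1)}w\log\|\Theta(C)\|^2
$$
is constant if $e=0$. Otherwise $\xi-\frac ek\log\|\Psi_\Lambda\|^2$ is constant.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:aut}, $\nu\xi=\log\|\Psi\|^2$ for some $\nu$ and some
meromorphic automorphic form $\Psi$ of weight $\nu e$. By the order of $\xi$
along a divisor we mean that of $\Psi$ divided by $\nu$.

\emph{Case 1: all types except $(3,9,3)$ and $(3,10,2)$.}
By Proposition \ref{prop:jump} and Lemma \ref{lem:curve}, $\xi$ has order $p^2-1$
along the split components. Along a non-split component two branch points of $C$
collide. By Thomae's formula, exactly $\binom{2g}{g-1}$ of the eighth powers in
$\Theta$ then vanish, each to first order in the smoothing parameter. So
$\Theta$ has order $wpg/(8g+4)$, and $\xi$ has order
\begin{equation}\label{eq:ord}
(p^2-1)\Bigl\{1-\frac{3pg}{(p+1)(2g+1)}\Bigr\}.
\end{equation}
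There are no other zeros or poles.

The expression in braces equals $1/(p^g+1)$ if $g=1$, and also if $p=3$ and
$g=2,3$. For $(3,10,0)$ there are no split components, and \eqref{eq:ord} equals
$-8/44=3e/k$. Hence, by Lemma \ref{lem:B} and the lines following it,
$\xi-\frac ek\log\|\Psi_\Lambda\|^2$ is pluriharmonic on $\Omega$ whenever
$e\neq0$. For $(5,5,1)$ and $(3,9,1)$, both $e$ and \eqref{eq:ord} vanish, so
$\xi$ is plurisubharmonic.

The space $\M$ is compact for $p\geq5$, and its boundary is finite for $p=3$.
So Lemma \ref{lem:const} (1) applies unless $p=3$ and $n=2$. In that case
$\Gamma$ acts through the full unitary group of $\Lambda$ \cite{MOT}. Write the
bilinear form of $\Lambda$ as the trace of a Hermitian form $h$ over
$\Z[e^{2\pi i/3}]$. Then $\epsilon h$ is unimodular, where $\epsilon=1$ if $a=2$
and $\epsilon=\sqrt{-3}$ if $a=0$. A primitive isotropic vector $v$ thus extends
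to a basis $(v,v')$ with $h(v',v)=\epsilon^{-1}$. The integer $h(v',v')$ can be
made zero by adding a multiple of $v$ to $v'$, because the trace maps
$\epsilon^{-1}\Z[e^{2\pi i/3}]$ onto $\Z$. So there is only one cusp. Both $\Psi$
and $\Psi_\Lambda$ are meromorphic there, and Lemma \ref{lem:const} (2) applies.

\emph{Case 2: the type $(3,9,3)$.}
Here $e=0$, and the order of $\xi$ along $H$ is $8-\frac16\operatorname{ord}_H\Theta$.
We show that $\operatorname{ord}_H\Theta\geq48$ for every $H$. Then $-\xi$ is
plurisubharmonic, and Lemma \ref{lem:const} (1) applies.

At a non-separating node, $16$ of the $36$ eighth powers vanish at least to first
order in the smoothing parameter. This settles the non-split components. If $H$
is split, $X_H$ has type $(3,8,2)$, so the limit of $C$ is hyperelliptic. The
Kuranishi space of $X_0$ is the quotient of that of $X_H$ by $W(R)$ \cite{BR}.
The element of $W(R)$ which agrees with $\sigma$ on $R$ acts on $\Omega$ as a
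reflection of order $3$ in $H$. Hence the local map from $\Omega$ to the Kuranishi
space of the limit curve factors through $z\mapsto z^3$. On that space one theta
constant vanishes along the hyperelliptic divisor. It does so to order at least
$2$, since the hyperelliptic involution is a reflection in this divisor and
preserves the period matrix. So $\operatorname{ord}_H\Theta\geq8\cdot2\cdot3$.

\emph{Case 3: the type $(3,10,2)$.}
A non-hyperelliptic curve $C$ of genus $4$ lies on a unique quadric. The cyclic
triple cover of the quadric branched along $C$ defines a dominant holomorphic
map from the moduli space of such curves to $\M$ \cite{Kondo}.

Suppose that the quadric is smooth, or equivalently that $\Theta(C)\neq0$. Then
$M$ is spanned by the pullbacks $f_1,f_2$ of the rulings, with
$\langle f_1,f_2\rangle=3$, and $f_1+f_2$ is ample. If $\lambda\in\Lambda^\vee$ and
$\lambda^2=-4/3$, then one of the vectors $\lambda\pm(f_1-f_2)/3$ lies in $L$.
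It is a root orthogonal to $f_1+f_2$, so $\lambda$ is not orthogonal to the
period. Hence $\Psi_\Lambda$ has no zero or pole at the period.

Thus the pullback of $\xi-\frac ek\log\|\Psi_\Lambda\|^2$ is pluriharmonic except
for a logarithmic singularity along the irreducible divisor of curves on a
quadric cone. Either this function or its negative is plurisubharmonic. The
complement of the non-hyperelliptic locus has codimension two in the Satake
compactification of the moduli space of curves of genus $4$. So the function is
constant, as in Lemma \ref{lem:const} (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{All} Allcock, D. \emph{The Leech lattice and complex hyperbolic
reflections}, Invent. Math. \textbf{140} (2000), 283--301.

\bibitem{AS} Artebani, M., Sarti, A. \emph{Non-symplectic automorphisms of order
$3$ on $K3$ surfaces}, Math. Ann. \textbf{342} (2008), 903--921.

\bibitem{AST} Artebani, M., Sarti, A., Taki, S. \emph{$K3$ surfaces with
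non-symplectic automorphisms of prime order}, Math. Z. \textbf{268} (2011), 507--533.

\bibitem{Bat} Batyrev, V. \emph{Non-Archimedean integrals and stringy Euler
numbers of log-terminal pairs}, J. Eur. Math. Soc. \textbf{1} (1999), 5--33.

\bibitem{BM} Bierstone, E., Milman, P. \emph{Canonical desingularization in
characteristic zero by blowing up the maximum strata of a local invariant},
Invent. Math. \textbf{128} (1997), 207--302.

\bibitem{Bismut} Bismut, J.-M. \emph{Equivariant immersions and Quillen metrics},
J. Differential Geom. \textbf{41} (1995), 53--157.

\bibitem{B98} Borcherds, R.E. \emph{Automorphic forms with singularities on
Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{B00} \bysame, \emph{Reflection groups of Lorentzian lattices},
Duke Math. J. \textbf{104} (2000), 319--366.

\bibitem{Borel} Borel, A. \emph{Some metric properties of arithmetic quotients of
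symmetric spaces and an extension theorem}, J. Differential Geom. \textbf{6}
(1972), 543--560.

\bibitem{BR} Burns, D., Rapoport, M. \emph{On the Torelli problem for k\"ahlerian
$K$-$3$ surfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{8} (1975), 235--273.

\bibitem{CJL} Casalaina-Martin, S., Jensen, D., Laza, R. \emph{The geometry of the
ball quotient model of the moduli space of genus four curves}, arXiv:1109.5669.

\bibitem{DY} Dai, X., Yoshikawa, K.-I. \emph{Analytic torsion for log-Enriques
surfaces and Borcherds product}, arXiv:2009.10302.

\bibitem{DHVW} Dixon, L., Harvey, J., Vafa, C., Witten, E. \emph{Strings on
orbifolds}, Nuclear Phys. B \textbf{261} (1985), 678--686.

\bibitem{FZ} Fu, L., Zhang, Y. \emph{Motivic integration and the birational
invariance of BCOV invariants}, arXiv:2007.04835.

\bibitem{Huy} Huybrechts, D. \emph{Lectures on $K3$ Surfaces}, Cambridge
University Press (2016).

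\bibitem{KY} Kawaguchi, S., Yoshikawa, K.-I. \emph{Reflective modular forms on the
moduli space of Eisenstein $K3$ surfaces and equivariant analytic torsions},
in preparation according to \cite{Y26}; announced in a lecture by S. Kawaguchi,
National Taiwan Normal University, March 2024.

\bibitem{Kondo} Kond\=o, S. \emph{The moduli space of curves of genus $4$ and
Deligne--Mostow's complex reflection groups}, Adv. Stud. Pure Math. \textbf{36}
(2002), 383--400.

\bibitem{Loo} Looijenga, E. \emph{A period mapping for certain semi-universal
deformations}, Compositio Math. \textbf{30} (1975), 299--316.

\bibitem{MaS} Ma, S. \emph{Quasi-pullback of Borcherds products},
Bull. London Math. Soc. \textbf{51} (2019).

\bibitem{MOT} Ma, S., Ohashi, H., Taki, S. \emph{Rationality of the moduli spaces
of Eisenstein $K3$ surfaces}, Trans. Amer. Math. Soc. \textbf{367} (2015),
arXiv:1208.5826.

\bibitem{MY} Ma, S., Yoshikawa, K.-I. \emph{$K3$ surfaces with involution,
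equivariant analytic torsion, and automorphic forms on the moduli space IV},
Compositio Math. \textbf{156} (2020), arXiv:1506.00437.

\bibitem{MaX} Ma, X. \emph{Submersions and equivariant Quillen metrics},
Ann. Inst. Fourier \textbf{50} (2000), 1539--1588.

\bibitem{Mum} Mumford, D. \emph{Tata Lectures on Theta II}, Birkh\"auser (1984).

\bibitem{Rim} Rim, D.S. \emph{Equivariant $G$-structure on versal deformations},
Trans. Amer. Math. Soc. \textbf{257} (1980), 217--226.

\bibitem{Schmid} Schmid, W. \emph{Variation of Hodge structure: the singularities
of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem{Y04} Yoshikawa, K.-I. \emph{$K3$ surfaces with involution, equivariant
analytic torsion, and automorphic forms on the moduli space}, Invent. Math.
\textbf{156} (2004), 53--117.

\bibitem{Y07} \bysame, \emph{On the singularity of Quillen metrics},
Math. Ann. \textbf{337} (2007), 61--89.

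\bibitem{YII} \bysame, \emph{$K3$ surfaces with involution, equivariant analytic
torsion, and automorphic forms on the moduli space II}, J. reine angew. Math.
\textbf{677} (2013), 15--70.

\bibitem{YIII} \bysame, \emph{$K3$ surfaces with involution, equivariant analytic
torsion, and automorphic forms on the moduli space III: the case $r(M)\geq18$},
arXiv:1007.2841.

\bibitem{YBV} \bysame, \emph{Analytic torsion for Borcea--Voisin threefolds},
arXiv:1410.0212.

\bibitem{Y26} \bysame, \emph{On the behavior of analytic torsion for twisted
canonical bundles under degenerations}, arXiv:2602.14797.

\bibitem{Zhang} Zhang, Y. \emph{BCOV invariant for Calabi--Yau pairs},
arXiv:1902.08062.

\end{thebibliography}
\end{document}
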